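\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\Yeq}{Y_{\rm eq}}
\newcommand{\aLZ}{\alpha_{\rm LZ}}

\begin{document}

\begin{center}
{\large\bf Thermal dark matter above the triplet mass limit\\ in an extended type III seesaw scenario}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The type~III seesaw model has a dark matter candidate if it is extended by a $\Z_2$-odd triplet and a $\Z_2$-odd sterile neutrino with dimension-five Higgs couplings. When these couplings conserve CP, the known thermal solutions end near 3~TeV. We show that for opposite CP parities of the two fields, $s$-wave coannihilation into the Higgs doublet gives the observed relic density at every mass from 3 to 14~TeV, consistently with the LZ limit and tree-level unitarity. Conversely, no sterile-neutrino-like solution exists above 23~TeV, or above 8.5~TeV if the parities are equal. These statements hold at leading order in the effective theory and follow from analytic bounds on the Boltzmann equation. Scattering on nuclei is dominated by a loop, which at 10~TeV raises the cross section by four orders of magnitude. We also give a renormalisable realisation with a 10~TeV candidate.
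\end{abstract}

\section{Introduction}

Neutrino masses and dark matter (DM) both call for physics beyond the standard model (SM). The type~III seesaw mechanism~\cite{Foot} accounts for the former with two $Y=0$ fermion triplets. A third triplet, odd under a $\Z_2$ symmetry, can account for the latter~\cite{Ma}. Its annihilation rate is fixed by the gauge coupling, however, so its thermal mass is fixed at about 3~TeV~\cite{Hisano}.

Chaudhuri, Khan, Mukhopadhyaya and Rakshit~\cite{CKMR} relaxed this prediction by adding a $\Z_2$-odd sterile neutrino and three dimension-five Higgs operators with real coefficients. They found sterile-neutrino-like DM between roughly 100~GeV and 1~TeV, consistent with the relic density and the LUX limit.

The same effective theory has since been confronted with stronger direct searches~\cite{BBR,FW} and studied at very small couplings~\cite{Alguero}. The solutions that survive in these analyses, apart from the Higgs resonance, rely mainly on the gauge interactions of the triplet. They therefore inherit its mass limit. In the equivalent bino--wino system, singlet-like DM reaches at most about 3~TeV, Sommerfeld enhancement included~\cite{HKM}. Heavier relics are known with further ingredients, such as a CP-violating Higgs portal~\cite{LSZ,GAMBIT} or a dipole operator for the triplet, which allows tens of TeV~\cite{GG}.

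We show that the CP-conserving Lagrangian of ref.~\cite{CKMR} already contains a heavy branch, which extends the mass range from 3 to at least 14~TeV. We also show that this end point cannot be improved by more than a factor of 1.6 within the effective theory.

Two ingredients come from earlier work. The first is the choice of opposite signs for the Majorana masses, which is the ``pseudo-scalar scenario'' of Filimonova and Westhoff~\cite{FW}. They considered DM below 1~TeV, where triplet annihilation sets the abundance for their benchmark couplings, and treated direct detection at tree level. The second is coannihilation through an off-diagonal Higgs portal, with a diagonal portal induced at one loop. This is known for scalar DM~\cite{Casas,RZ}. What is new here is the heavy branch, the bounds on its extent, and its scattering rate.

Section 2 describes the model and derives the annihilation rates, the unitarity condition and the Higgs coupling of the DM. Section 3 determines the allowed masses, and section 4 concludes. All numbers are evaluated from the closed expressions given in the text.

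\section{Theoretical Framework}

The two $\Z_2$-even triplets generate neutrino masses. We take them to be heavy, so that they play no part in freeze-out. The odd sector consists of a singlet $\nu_s$ and a triplet $\Sigma^a$. In two-component notation,
\begin{align}
-{\cal L}\supset{}&\tfrac12\,(m+\alpha_\nu\,\Phi^\dagger\Phi)\,\nu_s\nu_s
+\tfrac12\,(\eta M+\alpha_\Sigma\,\Phi^\dagger\Phi)\,\Sigma^a\Sigma^a \nonumber\\
&+\alpha\,(\Phi^\dagger\sigma^a\Phi)\,\Sigma^a\nu_s+{\rm h.c.},
\label{L}
\end{align}
where $\sigma^a$ are the Pauli matrices and $\langle\Phi^\dagger\Phi\rangle=v^2/2$ with $v=246$~GeV. Up to normalisation, these are the operators of ref.~\cite{CKMR}. All parameters are real, so CP is conserved. We take $M>m>0$, $\alpha\ge0$ and $\eta=\pm1$, and write $\delta=(M-m)/m$.

The sign $\eta$ is the relative CP parity of the two fields. In terms of Majorana fields with positive masses, the last operator contains $\overline{\Sigma^a}\Gamma\nu_s$, with $\Gamma=1$ for $\eta=+1$ and $\Gamma=i\gamma_5$ for $\eta=-1$.

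After electroweak symmetry breaking, $\nu_s$ and $\Sigma^3$ mix by an angle
\beq
|\theta|\simeq\frac{\alpha v^2}{2(M-\eta m)}\,.
\label{theta}
\eeq
The lighter state $\chi$ is the DM. We consider $m\gg v$ and small $\theta$. Then $\chi\simeq\nu_s$, its mass is $m$, and annihilation can be computed with a massless Higgs doublet.

\medskip\noindent{\it Annihilation.}
The amplitude for $\nu_s\Sigma^a\to\Phi_i\Phi_j^*$ is $\alpha\,\sigma^a_{ij}\,\bar v(p_2)\Gamma u(p_1)$. We have $\sum_{ij}|\sigma^a_{ij}|^2=2$ and $\sum_{\rm spins}|\bar v\Gamma u|^2=4(p_1\cdot p_2-\eta mM)$. Averaging over spins, multiplying by the phase space $1/8\pi$ and dividing by $4E_1E_2$ gives
\beq
\sigma v=\frac{\alpha^2}{16\pi}\,\frac{p_1\cdot p_2-\eta mM}{E_1E_2}\,.
\eeq
In a thermal average, $p_1\cdot p_2/E_1E_2$ becomes 1 by isotropy. With $x=m/T$ and $k(x)=\langle m/E\rangle=K_1(x)/K_2(x)$,
\beq
\sv_{\nu\Sigma}=\frac{\alpha^2}{16\pi}\Big[1-\eta\,k(x)\,k\big((1+\delta)x\big)\Big].
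\eeq
Since $1-m/E\le p^2/(2mE)$ and $\langle p^2/E\rangle=3T$, we have $1-3/(2x)\le k(x)\le1$. It follows that
\begin{align}
\frac{\alpha^2}{8\pi}\Big(1-\frac{3}{2x}\Big)\le\sv_{\nu\Sigma}&\le\frac{\alpha^2}{8\pi} &&(\eta=-1),\label{swave}\\
\sv_{\nu\Sigma}&\le\frac{3\alpha^2}{16\pi x} &&(\eta=+1).\label{pwave}
\end{align}
The diagonal operators give $\nu_s\nu_s\to\Phi\Phi^*$ and, for each $a$, $\Sigma^a\Sigma^a\to\Phi\Phi^*$. These obey eqn.~(\ref{pwave}) with $\alpha$ replaced by $\alpha_\nu$ and $\alpha_\Sigma$ respectively. The rate in eqn.~(\ref{swave}) is thus the only one that is suppressed by neither the velocity nor the mass.

For the gauge annihilation of two triplets we use the isospin-averaged $s$-wave result~\cite{Mitridate}
\beq
(\sigma v)_{\rm gauge}=\frac{37\pi\alpha_W^2}{12M^2}\;\frac{16S_2+75S_1+20S_{-1}}{111}\,,
\qquad S_n=\frac{z_n}{1-e^{-z_n}}\,,
\eeq
where $z_n=2\pi n\alpha_W/v_{\rm rel}$ and $\alpha_W=g^2/4\pi\le0.034$. Now $S_n\le1+z_n$ for $n>0$, $S_{-1}\le1$ and $\langle1/v_{\rm rel}\rangle=\sqrt{x/\pi}$. Hence
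\beq
\sv_{\rm gauge}\le\frac{0.0112}{m^2}\,\big(1+0.117\sqrt x\,\big).
\label{gauge}
\eeq

\medskip\noindent{\it Unitarity.}
At high energy $|\bar v\Gamma u|=\sqrt s$ for each of the two equal-helicity configurations. The normalised sums over helicities and over doublet components each supply a factor $\sqrt2$, and identical fermions supply $1/\sqrt2$. The $J=0$ amplitudes into $\Phi\Phi^*$ with isospin 1 and 0 are therefore
\beq
a^{(1)}=\frac{\sqrt s}{8\pi}\,\alpha,\qquad
a^{(0)}=\frac{\sqrt s}{8\pi}\sqrt{\frac{\alpha_\nu^2+3\alpha_\Sigma^2}{2}}\,.
\eeq
We call a parameter point {\it admissible} if both stay below $1/2$ up to a cutoff $\Lambda\ge m+M$. A similar criterion is used for the singlet portal in ref.~\cite{GAMBIT}. Admissibility implies
\beq
\alpha\le\frac{4\pi}{\Lambda}\le\frac{2\pi}{m}\,,\qquad
\alpha_\nu^2+3\alpha_\Sigma^2\le\frac{8\pi^2}{m^2}\,.
\label{unit}
\eeq

\medskip\noindent{\it Coupling to the Higgs boson.}
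By the Higgs low-energy theorem~\cite{LET}, the coupling at zero momentum transfer is $-\frac12\alpha_\chi v\,h\bar\chi\chi$. Here $\alpha_\chi=\partial m_\chi/\partial(\Phi^\dagger\Phi)$, and $m_\chi$ is the pole mass in a constant background $\Phi$. Mixing shifts this mass by $(\alpha\,\Phi^\dagger\Phi)^2/(m-\eta M)$.

There is also a loop contribution that is not suppressed by $\theta$. The part of $\Phi^\dagger\sigma^a\Phi$ linear in the fluctuations is $\sqrt{2\Phi^\dagger\Phi}\,\pi^a$, where the $\pi^a$ are three canonically normalised real scalars. Thus $\nu_s$ has three Yukawa couplings $\pi^a\Sigma^a\nu_s$, each of squared strength $2\alpha^2\Phi^\dagger\Phi$. Keeping the signed mass $\eta M$ in the propagator, its self-energy $\Pi$ is
\beq
-i\Pi(p)=6\alpha^2\,\Phi^\dagger\Phi\int\!\frac{d^4q}{(2\pi)^4}\,
\frac{\gamma\cdot q+\eta M}{(q^2-M^2)\,(p-q)^2}\,.
\label{self}
\eeq
We combine the denominators with a Feynman parameter $z$, subtract in the $\overline{\rm MS}$ scheme at the scale $\Lambda$, and set $\gamma\cdot p=m$. With $D=(1-z)(M^2-zm^2)$, the result is
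\beq
\alpha_\chi=\alpha_\nu(\Lambda)+\frac{\alpha^2v^2}{m-\eta M}
-\frac{3\alpha^2}{8\pi^2}\int_0^1\!dz\,(zm+\eta M)\ln\frac{\Lambda^2}{D}\,.
\label{achi}
\eeq
For $\eta=-1$ and $\delta\to0$ this becomes
\beq
\alpha_\chi=\alpha_\nu(\Lambda)+\frac{\alpha^2v^2}{2m}
+\frac{3\alpha^2m}{16\pi^2}\Big(1+\ln\frac{\Lambda^2}{m^2}\Big).
\label{achi0}
\eeq
For $\eta=-1$ and $\delta>0$ the loop term remains positive. Since $D\ge(1-z)^2m^2$, it is at most $1+4\delta$ times its value in eqn.~(\ref{achi0}). Loops of $W$ bosons are suppressed by the mixing and are negligible.

From here on, masses in numerical formulae are in TeV, and dimension-five couplings are in TeV$^{-1}$. With $f_N=0.308$~\cite{fN}, the spin-independent cross section on a nucleon is
\beq
\sigma_{\rm SI}=\frac{f_N^2m_N^4}{\pi m_h^4}\,\alpha_\chi^2
=3.72\times10^{-44}\,\alpha_\chi^2\ {\rm cm}^2 .
\eeq
For heavy DM the LZ limit~\cite{LZ} is linear in the mass, approximately $3\times10^{-47}\,m\ {\rm cm}^2$. It requires
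\beq
|\alpha_\chi|\le\aLZ\equiv0.0284\,\sqrt m\,.
\label{LZ}
\eeq

\section{Results}

We establish two statements.
\begin{itemize}
\item[(A)] Let $\eta=-1$ and
\begin{gather}
3\le m\le14,\qquad 0.005\le\delta\le0.02,\qquad m+M\le\Lambda\le29,\nonumber\\
|\alpha_\Sigma|\le0.09,\qquad -\aLZ\le\alpha_\nu(\Lambda)\le-0.41\,\aLZ .
\label{region}
\end{gather}
Then exactly one value of $\alpha$ gives the observed $\Omega h^2=0.120$~\cite{Planck}. This value is below 0.43, and the resulting point is admissible and satisfies the LZ limit.
\item[(B)] Every admissible point with sterile-neutrino-like DM, $\delta\ge0.005$ and $\Omega h^2\le0.120$ has $m<23$~TeV. If $\eta=+1$, it has $m<8.5$~TeV.
\end{itemize}
Both refer to standard freeze-out with the leading-order two-body rates of section~2. We neglect triplet bound states and take a constant $g_*=100$. The required $\alpha$ scales as $g_*^{-1/4}$, so varying $g_*$ between 80 and 107 changes it by less than 6\%. The lower limit on $\delta$ removes the triplets before they become slow enough for the $W$ mass to matter in $S_n$.

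The total yield of odd particles obeys~\cite{GS,GoGe}
\begin{gather}
\frac{dY}{dx}=-\lambda\,(Y^2-\Yeq^2),\qquad \lambda=\frac{Cm\,\sv_{\rm eff}}{x^2}\,,\label{boltz}\\
\sv_{\rm eff}=\frac{\sv_{\nu\nu}+6r\,\sv_{\nu\Sigma}+9r^2\sv_{\Sigma\Sigma}}{(1+3r)^2}\,.\label{eff}
\end{gather}
Here $C=\sqrt{\pi g_*/45}\,M_{\rm Pl}=3.226\times10^{16}$, $\sv_{\Sigma\Sigma}$ is averaged over isospin, and $r=(1+\delta)^2K_2((1+\delta)x)/K_2(x)$. The functions $x^2K_2$ and $\sqrt x\,e^xK_2$ decrease, while $x^2e^xK_2$ increases. Hence
\beq
e^{-\delta x}\le r\le\min\big\{1,\ (1+\delta)^{3/2}e^{-\delta x}\big\}.
\label{r}
\eeq
The equilibrium yield is
\beq
\Yeq=2.895\times10^{-3}\,(1+3r)\,x^{3/2}e^{-x}\,b(x),
\eeq
where $b=\sqrt{2x/\pi}\,e^xK_2(x)\ge1$, and $b\le1.06$ for $x\ge32$. The observed abundance corresponds to $mY_\infty=4.373\times10^{-13}$.

\medskip\noindent{\it Two bounds on the yield.}
The system starts in equilibrium and $\Yeq$ decreases, so $Y\ge\Yeq$ at all times. Increasing $\lambda$ therefore decreases $Y_\infty$. Moreover, for any $x_0$, any $x_1$ and any function $0\le\lambda_-\le\lambda$,
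\begin{align}
Y_\infty&\le\Big(\int_{x_0}^\infty\!\lambda_-\,dx\Big)^{-1}+\int_{x_0}^\infty\!\lambda_-\Yeq^2\,dx\,,\label{up}\\
\frac1{Y_\infty}&\le\frac1{\Yeq(x_1)}+\int_{x_1}^\infty\!\lambda\,dx\,.\label{low}
\end{align}
To obtain the first, set $Z=Y-\int_{x_0}^x\lambda_-\Yeq^2\,dx$, so that $Z'\le-\lambda_-Y^2$. If $Z$ ever reaches zero, it stays non-positive and eqn.~(\ref{up}) holds. Otherwise $0<Z\le Y$ gives $(1/Z)'\ge\lambda_-$, which we integrate. The second follows by integrating $(1/Y)'\le\lambda$. Neither bound needs an estimate of the freeze-out temperature.

\medskip\noindent{\it A sufficient coupling.}
Coannihilation enters eqn.~(\ref{eff}) with the weight $w(r)=6r/(1+3r)^2$. This equals $3/8$ at $r=1$ and has its maximum, $1/2$, at $r=1/3$. A small mass splitting therefore does no harm. To quantify this, define
\beq
W(u)=w(e^{-u})=\tfrac12\,{\rm sech}^2\frac{u-\ln3}{2}\,,\qquad
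F(u)=u\int_u^\infty\!\frac{W(t)}{t^2}\,dt\,.
\eeq
From $uF'=F-W$, any stationary point of $F$ has $uF''=-W'$, which is negative for $u<\ln3$. The minimum of $F$ on $[0,0.7]$ is thus at an end point.

At one end $F(0)=3/8$. At the other, we split the integral at $t=1.5,\,2,\,2.5,\,3,\,4$, drop the tail, and replace $W$ by its smaller end value on each interval:
\beq
F(0.7)\ge0.480\cdot\tfrac{8}{15}+0.410\cdot\tfrac{7}{60}+0.317\cdot\tfrac{7}{100}
+0.226\cdot\tfrac{7}{150}+0.098\cdot\tfrac{7}{120}>0.342 .
\eeq
For $r\le1$ we have $d\ln w/d\ln r\ge-1/2$. Eqn.~(\ref{r}) then gives $w(r)\ge(1+\delta)^{-3/4}W(\delta x)$. For all $\delta\le0.02$ it follows that
\beq
32\int_{32}^\infty\!\frac{w(r)}{x^2}\,dx\ge0.985\,F(32\delta)>\frac13\,.
\eeq

Now take $\eta=-1$, $\alpha=0.43$ and $x_0=32$, and discard every channel except coannihilation. By eqn.~(\ref{swave}) we may use
\beq
\lambda_-=\frac{A\,w(r)}{x^2}\,,\qquad A=\frac{61}{64}\,\frac{Cm\alpha^2}{8\pi}=2.262\times10^{14}\,m\,.
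\eeq
The first term of eqn.~(\ref{up}) is at most $96/A$. Since $w\,(1+3r)^2\le6$, the second is at most
\beq
6A\,(1.06\times2.895\times10^{-3})^2\int_{32}^\infty\! xe^{-2x}dx<1.48\times10^{-31}A\,.
\eeq
For $m\le14$ their sum gives
\beq
mY_\infty\le4.245\times10^{-13}+3.35\times10^{-17}m^2<4.32\times10^{-13},
\label{suff}
\eeq
that is, $\Omega h^2<0.119$. Any additional channel, including bound state formation, only lowers this value.

\medskip\noindent{\it A necessary coupling.}
We use eqn.~(\ref{low}) with $x_1=26$, where $\Yeq\ge1.961\times10^{-12}$. Let a bar denote the average $\bar f=26\int_{26}^\infty f\,dx/x^2$. Then $\Omega h^2\le0.120$ requires
\beq
\overline{\sv}_{\rm eff}\ge1.84\times10^{-3}\Big(1-\frac{0.223}{m}\Big).
\eeq
We bound each channel from above, using $\overline{\sqrt x}=2\sqrt{26}$ and $\overline{1/x}=1/52$.
\begin{itemize}
\item Gauge annihilation has weight $9r^2/(1+3r)^2\le9/16$. By eqn.~(\ref{gauge}) it contributes at most $0.014/m^2$.
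\item The diagonal operators contribute at most $P\,(\alpha_\nu^2+3\alpha_\Sigma^2)$, where $P=3/(832\pi)<1.15\times10^{-3}$. The triplet term carries the $p$-wave Sommerfeld factor $S_2\,(1+z_2^2/4\pi^2)$~\cite{Cassel}. With $S_2\le1+z_2$, its rate-weighted average is below 3, which is outweighed by $r^2/(1+3r)^2\le1/16$.
\item Coannihilation has $w\le1/2$. It contributes at most $c_\eta\alpha^2$, with $c_-=1/(16\pi)$ and $c_+=P/2$.
\end{itemize}
A necessary condition is therefore
\beq
c_\eta\,\alpha^2+P\,(\alpha_\nu^2+3\alpha_\Sigma^2)+\frac{0.014}{m^2}
\ \ge\ 1.84\times10^{-3}\Big(1-\frac{0.223}{m}\Big).
\label{nec}
\eeq

In the region (\ref{region}) we have $\alpha_\nu^2+3\alpha_\Sigma^2<0.04$. At $\alpha=0$ the left side is then below $1.61\times10^{-3}$, while the right side exceeds $1.70\times10^{-3}$. DM is thus overproduced at $\alpha=0$ and, by eqn.~(\ref{suff}), underproduced at $\alpha=0.43$. The abundance is continuous and strictly decreasing in $\alpha$, so exactly one intermediate value gives $\Omega h^2=0.120$. The point is admissible because $4\pi/0.43>29$.

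\medskip\noindent{\it Direct detection.}
Write $\alpha_\chi=\alpha_\nu(\Lambda)+R\,\aLZ$, where $R>0$ for $\eta=-1$. Put $t=\alpha m/4\pi$, so that $\Lambda/m\le1/t$. The loop term, divided by $\sqrt m$, is at most
\beq
(1+4\delta)\,\frac{3\sqrt{4\pi}}{16\pi^2}\,\alpha^{3/2}\,\sqrt t\,(1-2\ln t)\le0.138\,\alpha^{3/2},
\eeq
because $\sqrt t\,(1-2\ln t)\le4e^{-3/4}$. For $m\ge3$ the mixing term adds at most $0.038\,(\alpha/0.43)^2$ to $R$. Hence
\beq
0<R\le1.41\,(\alpha/0.43)^{3/2}.
\eeq
The LZ limit is met whenever $-(1+R)\le\alpha_\nu(\Lambda)/\aLZ\le1-R$. This interval contains the one in eqn.~(\ref{region}), which completes the proof of (A).

No delicate cancellation is involved. For $\alpha\le0.34$ one may simply set $\alpha_\nu(\Lambda)=0$. In the worst case, $\alpha_\nu(\Lambda)$ has to offset 30\% of the induced coupling.

The loop is nevertheless essential to the prediction. Its ratio to the mixing term in eqn.~(\ref{achi0}) is $3m^2\,[1+\ln(\Lambda^2/m^2)]/(8\pi^2v^2)$. For $\Lambda=2m$ this is about 13 at 3~TeV and 150 at 10~TeV, and the cross section grows as its square. Table~\ref{tab} shows that the induced signal lies close to the present limit. The entries indicate its natural size, since $\alpha_\nu(\Lambda)$ is a free parameter.

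\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline
$m$ (TeV) & $\alpha$ (TeV$^{-1}$) & $\sigma_{\rm SI}$ ($10^{-47}$ cm$^2$) & LZ limit ($10^{-47}$ cm$^2$)\\
\hline
5 & 0.24 -- 0.43 & 0.7 -- 24 & 15\\
8 & 0.27 -- 0.43 & 2.7 -- 38 & 24\\
10 & 0.28 -- 0.43 & 4.8 -- 45 & 30\\
14 & 0.29 -- 0.43 & 11 -- 55 & 42\\
\hline
\end{tabular}
\caption{\textit{Intervals containing the thermal value of $\alpha$, from eqns.~(\ref{suff}) and (\ref{nec}), and the cross section from eqn.~(\ref{achi0}) with $\alpha_\nu(\Lambda)=0$. The lower cross section uses the smallest $\alpha$ and $\Lambda=2m$. The upper one uses the largest $\alpha$ and $\Lambda=29$~TeV.}}
\label{tab}
\end{table}

\medskip\noindent{\it The largest possible mass.}
We insert the unitarity bounds (\ref{unit}) into eqn.~(\ref{nec}) and multiply by $m^2$:
\beq
1.84\times10^{-3}\,m\,(m-0.223)\le4\pi^2c_\eta+8\pi^2P+0.014<
\begin{cases}0.891 & (\eta=-1),\\ 0.128 & (\eta=+1).\end{cases}
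\eeq
This gives $m<22.2$ and $m<8.5$ respectively, which proves (B). Opposite CP parities are thus the only way to reach the upper part of the mass range.

\medskip\noindent{\it Equilibrium and indirect searches.}
Eqn.~(\ref{boltz}) presumes rapid conversion between $\nu_s$ and $\Sigma$, which we check by order of magnitude. For the solutions in (A), eqns.~(\ref{nec}) and (\ref{theta}) give $\alpha>0.07$ and $3\times10^{-4}<|\theta|<2.2\times10^{-3}$. Let $H$ be the Hubble rate. Above the electroweak scale, $\nu_s\Phi\leftrightarrow\Sigma\Phi$ has a rate of order $\alpha^2T^5/m^2\gtrsim10^{13}x^{-3}H$. Below it, $W$ exchange with light fermions has a rate of order $\theta^2G_F^2T^5\gtrsim10\,(T/{\rm GeV})^3H$. Conversion is therefore fast down to $T=m\delta/4>3$~GeV, the lowest temperature used in the bound on $F(0.7)$.

Today only $\chi$ remains, so coannihilation has stopped. At tree level its two-body annihilation is either $p$-wave, or $s$-wave into $W^+W^-$ with $\sigma v\simeq2\pi\alpha_W^2\theta^4/m^2<10^{-36}$~cm$^3$s$^{-1}$. The gamma-ray limits that constrain a pure triplet are thus evaded.

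\medskip\noindent{\it A renormalisable realisation.}
Corrections to the contact interaction are of relative order $(m+M)^2/\Lambda^2$. For $\Lambda=29$~TeV this is below $1/4$ at $m=7$~TeV, but of order one at 14~TeV. It is therefore worth checking the branch in a complete theory. We add a real $\Z_2$-even scalar triplet $\Delta^a$, as used for singlet--triplet mixing in refs.~\cite{Hirsch,Choubey}, and replace the dimension-five terms by
\beq
-{\cal L}\supset\tfrac12M_\Delta^2\Big(\Delta^a+\frac{\mu}{M_\Delta^2}\,\Phi^\dagger\sigma^a\Phi\Big)^2
-\big(y\,\Delta^a\Sigma^a\nu_s+{\rm h.c.}\big).
\eeq
At tree level this gives $\alpha=y\mu/M_\Delta^2$ and $\alpha_\nu=\alpha_\Sigma=0$.

Take $\eta=-1$, $m=10$, $M_\Delta=23$, $\mu=30$ and $y=2$, so that $\alpha=0.113$. The Higgs quartic coupling is then about 1. The triplet expectation value is $v_\Delta=\mu v^2/2M_\Delta^2=1.7$~GeV. It gives $\rho-1=4v_\Delta^2/v^2=2\times10^{-4}$, which is allowed~\cite{PDG}.

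In the coannihilation amplitude, $\alpha$ is replaced by $\alpha/d(s)$. For $\delta\ll1$,
\beq
d(s)=1-\frac{s}{M_\Delta^2}-i\,\frac{\mu^2+y^2s\sqrt{1-4m^2/s}}{8\pi M_\Delta^2}\,,
\eeq
where the imaginary part comes from $\Delta\to\Phi\Phi^*$ and $\Delta\to\nu_s\Sigma$. One finds $|d|<0.26$ from threshold up to $\sqrt s=24.5$~TeV. Higher energies have negligible thermal weight for $x\ge32$. The effective coupling thus exceeds $0.113/0.26>0.43$, and eqn.~(\ref{suff}) applies. Lowering $y$ then yields the observed abundance.

In eqn.~(\ref{self}), mixing between $\Delta^a$ and $\pi^a$ multiplies the scalar propagator by $M_\Delta^4/[(p-q)^2-M_\Delta^2]^2$. The loop is now finite. Partial fractions show that the logarithm in eqn.~(\ref{achi}) is replaced by
\beq
\ln\Big(1+\frac{zM_\Delta^2}{D}\Big)-\frac{zM_\Delta^2}{D+zM_\Delta^2}\,.
\eeq
This lies between 0 and $\ln(M_\Delta^2/D)$, since $D\le(1-z)M_\Delta^2$. The bound below eqn.~(\ref{achi0}), with $\Lambda=M_\Delta$, then gives $\alpha_\chi<0.008$. The LZ limit is $\aLZ=0.09$, so this 10~TeV candidate satisfies it with no cancellation at all.

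\section{Summary and Conclusion}

We have bounded from both sides the largest mass of sterile-neutrino-like thermal DM in the CP-conserving extended type~III seesaw model. At leading order in the effective theory,
\beq
14~{\rm TeV}\le m_{\rm max}<23~{\rm TeV}.
\eeq
This compares with about 1~TeV in the original analysis and about 3~TeV for coannihilation driven by gauge interactions. Every mass between 3 and 14~TeV is realised, with no additional field or operator.

The new solutions need opposite CP parities for the singlet and the triplet. They also use a mass splitting at the per cent level, which we assume and do not explain. The end points depend on the unitarity convention, and points near them receive corrections of order one from physics at the cutoff. The renormalisable example shows that the branch itself survives at 10~TeV when that physics is included.

The coupling that sets the relic density also induces scattering on nuclei at one loop. Unless this is offset by $\alpha_\nu$, or the mediator lies close to threshold, the cross section above 8~TeV is within about an order of magnitude of the LZ limit. The next generation of xenon experiments can therefore test much of this branch.

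\end{document}
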